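# Subdiffusion in a Magnetic Field with Coloured Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum particle in the plane, subject to a constant magnetic field and to a homogeneous isotropic Gaussian potential with exponentially decaying correlations in time. For a potential that is white in time, the averaged motion is known to be diffusive. We show that diffusion fails for every positive correlation time, whatever the strengths of the field and of the noise. The mean square displacement is asymptotic to $t^{3/4}$ times an explicit constant. The position divided by $t^{3/8}$ converges in law to a non-Gaussian mixture of normal distributions, and the kinetic energy divided by $t^{1/2}$ converges to a half-normal law. The proof combines a Feynman–Kac formula with a Nash inequality on the set of Landau levels. By contrast, the dynamics projected on one Landau level is shown to remain diffusive.

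## 1 Introduction

A time dependent random potential is one of the simplest descriptions of a quantum particle in a fluctuating medium. The basic question is how a wave packet spreads at large times, the strength and the correlation time of the potential being fixed.

On a lattice, the kinetic energy is bounded and the motion is diffusive. For Markovian potentials this was proven by Kang and Schenker [KS], by means of a Feynman–Kac formula due to Pillet [P].

In the continuum, the noise heats the particle indefinitely. If the potential is white in time, the averaged state obeys a closed equation, and the mean square displacement grows like $t^3$ [JK], [HKOS]. Fischer, Leschke and Müller [FLM1] found that a constant magnetic field in the plane reduces this growth to ordinary diffusion.

For *coloured noise*, that is, for a positive correlation time, the closed equation is lost. This case is singled out as a challenging problem in [FLM2]. Without magnetic field, there are heuristic and numerical predictions, see [GFZ], [Ro], [ADLP] and the discussion in [HKOS]. On the circle, Erdoğan, Killip and Schlag [EKS] proved that a weak Markovian forcing makes the energy grow like $t^{1/2}$. To our knowledge, the spreading in a magnetic field has been determined only for white noise.

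We solve the magnetic problem for Ornstein–Uhlenbeck noise. The Hamiltonian is $H(t)=H_0+V(t,x)$, where $H_0$ is the Landau Hamiltonian and $V$ is a centred Gaussian field with

$$\mathbb E\,V(t,x)V(s,x')=e^{-\gamma|t-s|}R(x-x'),\qquad R(x)=\int e^{iq\cdot x}\nu(dq).$$

We prove that, for $t$ large, the averaged mean square displacement satisfies

$$\langle |x|^2\rangle(t)\simeq \frac{4\,\Gamma(1/4)}{3\sqrt\pi}\;\frac{\coth(\pi\gamma)\int|q|\,\nu(dq)}{(\gamma R(0))^{1/4}}\;t^{3/4},$$

see Theorem 5.1. We also identify the limit laws of $x/t^{3/8}$ and $H_0/t^{1/2}$, see Theorem 4.1. No parameter is assumed small.

The mechanism is as follows. The energy performs a reflected Brownian motion, so the cyclotron radius is of order $t^{1/4}$. The centre of the orbit feels only the force averaged over the orbit, and its diffusion constant is inversely proportional to the radius. This reduction by gyro-averaging is familiar in plasma physics, see e.g. [HJ], [VS]. Integrating $t^{-1/4}$ in time gives the exponent $3/4$.

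The difficulty is that the energy is recurrent. The particle keeps returning to low Landau levels, where the dynamics is not perturbative. Following [P] and [KS], we express the averaged state through a contraction semigroup on an augmented space, decomposed into fibres by translation invariance. Unlike in [KS], the fibres have no spectral gap to exploit. We replace it by a decay estimate obtained by Nash's method [N], which controls the low levels at any coupling. The high levels are treated with perturbed test functions [PSV], each correction gaining a power of the cyclotron radius.

We end with the model projected on a single Landau level. It diffuses, so the usual lowest Landau level approximation does not capture the long time behaviour.

## 2 General Setup

We choose units in which $\hbar$, the mass and the cyclotron frequency equal one. The field strength is thus absorbed in the parameters of the noise. On $L^2(\mathbb R^2)$, let

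$$\Pi=(p_1+x_2/2,\;p_2-x_1/2),\qquad \eta=(-\Pi_2,\Pi_1),\qquad Y=x-\eta .$$

The *guiding centre* $Y$ commutes with $\eta$, and $[\eta_1,\eta_2]=i=-[Y_1,Y_2]$. Accordingly $L^2(\mathbb R^2)=\mathfrak h\otimes\mathfrak h'$, where $\eta$ acts on $\mathfrak h$ and $Y$ on $\mathfrak h'$. We have $H_0=\Pi^2/2=N+1/2$, with $N$ the number operator on $\mathfrak h$. Matrix elements refer to its eigenbasis $|n\rangle$, $n\ge0$.

Set $D(q)=e^{iq\cdot\eta}$ and $q\wedge q'=q_1q_2'-q_2q_1'$, and let $r_s$ be the rotation of angle $s$. Then

$$e^{iq\cdot x}=D(q)\otimes e^{iq\cdot Y},\qquad D(q)D(q')=e^{-iq\wedge q'/2}D(q+q'),\tag{2.1}$$

$$e^{isN}D(q)e^{-isN}=D(r_sq),\qquad D(q)^*ND(q)=N+q\wedge\eta+|q|^2/2 .\tag{2.2}$$

In particular $D_{nl}(r_sq)=e^{is(n-l)}D_{nl}(q)$.

For a trace class operator $\rho$, let $\hat\rho(k)=\mathrm{Tr}_{\mathfrak h'}(e^{ik\cdot Y}\rho)$, which acts on $\mathfrak h$. The transform of $[e^{iq\cdot x},\rho]$ at $k$ is $\mathcal C(q,k)\hat\rho(k+q)$, where

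$$\mathcal C(q,k)A=e^{ik\wedge q/2}D(q)A-e^{-ik\wedge q/2}AD(q).\tag{2.3}$$

If $\rho\ge0$ and $|z|=1$, the block matrix $\begin{pmatrix}\hat\rho(0)&z\hat\rho(k)\\ \bar z\hat\rho(k)^*&\hat\rho(0)\end{pmatrix}$ is non-negative. The product of two such matrices has non-negative trace. Hence, for $\rho,\rho'\ge0$,

$$|\hat\rho(k)_{nn}|\le\hat\rho(0)_{nn},\qquad |\mathrm{Tr}\,\hat\rho(k)^*\hat\rho'(k)|\le\mathrm{Tr}\,\hat\rho(0)\hat\rho'(0).\tag{2.4}$$

On matrices we use the Hilbert–Schmidt norm $\|\cdot\|$, the operators

$$(K_0A)_{nl}=(n-l)A_{nl},\qquad (\Lambda A)_{nl}=(1+n+l)A_{nl},\qquad S=(1+|K_0|)^{-1/2},$$

and the norms $\|A\|_\alpha=\|\Lambda^\alpha A\|$, $\alpha\in\mathbb R$. Scalar products are linear in the second argument.

An operator has *order* $r$ if it is bounded from $\|\cdot\|_{\alpha+r}$ to $\|\cdot\|_\alpha$ for every $\alpha$. Left and right multiplications by $\eta_1,\eta_2$ have order $1/2$. By (2.2), interpolation and duality, multiplications by $D(q)$ have order $0$, and their commutators with $\Lambda^p$, $p\in\mathbb N$, have order $p-1/2$. The corresponding bounds are polynomial in $|q|$.

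Let $\mu\neq0$ be a measure on $\mathbb R^2$ with a radial Schwartz density $g\ge0$, and set

$$w_{nl}=w_{ln}=\int|D_{nl}(q)|^2\mu(dq),\qquad \varpi(y)=\int g(y,q_2)\,dq_2 .$$

Then $\sum_lw_{nl}=\mu(\mathbb R^2)$ and $\varpi(0)=\pi^{-1}\int|q|^{-1}\mu(dq)$. All $w_{nl}$ are positive, since $D_{nl}$ is a Gaussian times a non-zero polynomial.

**Lemma 2.1.**

*i) For all $p\ge 0$, $\ \sum_lw_{nl}|n-l|^p\le C_p(1+n)^{p/2}$.*

*ii) $w_{nl}\le C(1+n+l)^{-1/2}$. Moreover, $\sqrt{2n}\,w_{nl}-\varpi\big((l-n)/\sqrt{2n}\big)\to0$ as $n\to\infty$, uniformly in $l$.*

*iii) For $\gamma>0$, $\ d_n:=\sum_l\dfrac{(l-n)w_{nl}}{\gamma^2+(l-n)^2}=o(1/n)$.*

**Proof:** For integer $p$, (2.2) gives

$$\sum_l|D_{ln}(q)|^2(l-n)^{2p}=\big\|(N-n+q\wedge\eta+|q|^2/2)^p|n\rangle\big\|^2\le C_p(1+|q|)^{4p}(1+n)^p,$$

which implies i).

Recall that $\ell_n(q):=D_{nn}(q)=e^{-|q|^2/4}L_n(|q|^2/2)$, with $L_n$ the Laguerre polynomial. It satisfies $|\ell_n|\le1$ and $(-\Delta+|q|^2/4)\ell_n=(2n+1)\ell_n$. The power series of $L_n$ shows that $\ell_n(q/\sqrt{2n})$ tends locally uniformly to the Bessel function $J_0(|q|)$. By (2.1) and (2.2),

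$$\kappa_n(s):=\sum_lw_{nl}e^{is(l-n)}=\int e^{i|q|^2\sin(s)/2}\,\ell_n(\varsigma q)\,\mu(dq),\qquad \varsigma=2|\sin(s/2)| .$$

The function $\ell_n(\varsigma q)$ is an eigenfunction of $-\Delta+\varsigma^4|q|^2/4$ with eigenvalue $\varsigma^2(2n+1)$. Moving this operator twice onto the other factor gives, for $|s|\le\pi$,

$$|\kappa_n(s)|\le C(1+ns^2)^{-2},\qquad |\mathrm{Im}\,\kappa_n(s)|\le C|s|(1+ns^2)^{-2}.$$

Let $R_\mu(x)=\int e^{iq\cdot x}\mu(dq)$. For fixed $y$,

$$\kappa_n(y/\sqrt{2n})\to R_\mu(y,0),\qquad \sqrt{2n}\;\mathrm{Im}\,\kappa_n(y/\sqrt{2n})\to-\tfrac y2\,\Delta R_\mu(y,0).$$

Fourier inversion, dominated convergence and the symmetry of $w$ yield ii).

Finally, $d_n=\int_0^\infty e^{-\gamma s}\,\mathrm{Im}\,\kappa_n(s)\,ds$. The $2\pi$-periodization of $e^{-\gamma s}1_{s>0}$ is bounded and has a unit jump at $0$. Dominated convergence therefore gives

$$2n\,d_n\to-\frac12\int_0^\infty y\,\Delta R_\mu(y,0)\,dy=-\frac1{4\pi}\int_{\mathbb R^2}\Delta R_\mu=0 .\qquad\blacksquare$$

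The next lemma expresses the gain due to gyro-averaging.

**Lemma 2.2.** *For all $\alpha\in\mathbb R$,*

$$\int\|S(D(q)A)\|^2_{\alpha+1/5}\;\mu(dq)\le C_\alpha\|A\|_\alpha^2 ,$$

*and the same holds with $AD(q)$ in place of $D(q)A$.*

**Proof:** Integration over the angle of $q$ gives $\int|(D(q)A)_{nl}|^2\mu(dq)=\sum_jw_{nj}|A_{jl}|^2$. With $\lambda=1+j+l$, it thus suffices to show that

$$\sum_n\frac{w_{nj}(1+n+l)^{2\alpha+2/5}}{1+|n-l|}\le C\lambda^{2\alpha}.$$

By Lemma 2.1 i), the terms with $|n-j|>\lambda/2$ contribute $O(\lambda^{-p})$ for every $p$. For the other terms, $1+n+l$ is comparable to $\lambda$. Those with $\max(n,j)\ge\lambda/8$ have $w_{nj}\le C\lambda^{-1/2}$ and contribute at most $C\lambda^{2\alpha+2/5-1/2}\log(1+\lambda)$. The remaining ones have $1+|n-l|\ge\lambda/2$ and contribute at most $C\lambda^{2\alpha+2/5-1}$. Taking adjoints gives the statement for $AD(q)$. $\blacksquare$

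## 3 Markovian Random Framework

Our hypotheses on the noise and on the initial state are the following.

**Assumption V:** $V$ is a centred Gaussian field with covariance $e^{-\gamma|t-s|}R(x-x')$, where $\gamma>0$ and $R\ne0$ is a radial Schwartz function with spectral measure $\nu$.

**Assumption R:** The initial density matrix $\rho_0$ is deterministic, and $\mathrm{Tr}\,\rho_0(N+|Y|^2)^p<\infty$ for all $p$.

Every Schwartz wave function satisfies **R**. From now on, $w_{nl}$ and $d_n$ refer to $\mu=\nu$, while $w'_{nl}$ refers to $\mu=|q|^2\nu$.

The field has a version which is continuous in $t$ and smooth in $x$, with derivatives of at most polynomial growth. In Wick's rule, a contraction of $V(s,\cdot)$ with $V(s',\cdot)$ replaces these operators by $e^{\pm iq\cdot x}$ and integrates against $e^{-\gamma|s-s'|}\nu(dq)$. Hence the $n$-th term of the Dyson series, applied to a Schwartz function, has root mean square norm at most $(Ct)^n/\sqrt{n!}$. A bound of the same type holds for each Schwartz seminorm, as one sees by commuting $x$ and $p$ through the exponentials. The series thus solves the Schrödinger equation almost surely, and defines an isometry $U(t)$. We write

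$$\rho_t=U(t)\rho_0U(t)^*,\qquad \langle O\rangle(t)=\mathbb E\,\mathrm{Tr}(\rho_tO).$$

### 3.1 Feynman–Kac–Pillet formula

Let $\mathcal K$ be the symmetric Fock space over $L^2(\nu)$, tensored with the Hilbert–Schmidt operators on $\mathfrak h$. Its elements are sequences $F=(F_m)_{m\ge0}$ of symmetric matrix valued functions $F_m(q_1,\dots,q_m)$. Matrices are identified with the vacuum sector $m=0$, and $M$ denotes multiplication by $m$. The operators $K_0,\Lambda,S$ act on the values of $F_m$, and $\mathcal K_\alpha$ is the space with norm $\|\Lambda^\alpha F\|$.

With $Q=q_1+\dots+q_m$, define

$$(K^k_+F)_m(q_1,\dots,q_m)=m^{-1/2}\sum_{j=1}^m\mathcal C(q_j,k-Q)\,F_{m-1}\big((q_i)_{i\ne j}\big),$$

$$(K^k_-F)_m(q_1,\dots,q_m)=(m+1)^{1/2}\int\mathcal C(-q,k-Q)\,F_{m+1}(q,q_1,\dots,q_m)\,\nu(dq).$$

These operators are adjoint to each other. By Section 2,

$$\|K_-^kF\|_\alpha\le C_\alpha\|M^{1/2}F\|_\alpha,\qquad \|K_+^kF\|_\alpha\le C_\alpha\|(M+1)^{1/2}F\|_\alpha .\tag{3.1}$$

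Applying Lemma 2.2 to each of the two terms in (2.3), we also see that on each sector of fixed $m$,

$$SK_+^k\ \text{ and }\ K_-^kS\ \text{ are bounded from }\mathcal K_\alpha\text{ to }\mathcal K_{\alpha+1/5}.\tag{3.2}$$

Both statements are uniform in $k$, and hold for the $k$-derivatives of $K^k_\pm$ as well. Set

$$G_0=\gamma M+iK_0,\qquad K^k=K_+^k+K_-^k,\qquad G^k=G_0+iK^k .$$

The operator $K^k$ is symmetric and infinitesimally $G_0$-bounded. Therefore $e^{-tG^k}$ is a contraction semigroup, and $G^{k*}=G_0^*-iK^k$. We omit the superscript when $k=0$.

**Proposition 3.1.** *Assume **V** and **R**, and let $F^k(t)=e^{-tG^k}\hat\rho_0(k)$. Then*

$$\mathbb E\,\hat\rho_t(k)=F_0^k(t).$$

*The vector $F^k(t)$ is smooth in $(t,k)$ for all the norms $\|(M+1)^r\cdot\|_p$. For $p\in\frac12\mathbb N$, $p\geq\frac12$,*

$$\frac d{dt}\|F^k\|^2=-2\gamma\|M^{1/2}F^k\|^2,\qquad \frac d{dt}\|F^k\|_p^2+\gamma\|M^{1/2}F^k\|_p^2\le C_p\|F^k\|_{p-1/2}^2 .\tag{3.3}$$

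*In particular $\|F^k(t)\|_p\le C_p(1+t)^p$ for all $p\ge0$.*

**Proof:** By (3.1), the Dyson series of $e^{-tG^k}\hat\rho_0(k)$ in powers of $K^k$ converges in all these norms, together with its derivatives.

Expand $\mathbb E\rho_t$ in iterated commutators with $V$, and apply Wick's rule. In each pair, attach $e^{iq\cdot x}$ to the earlier time and $e^{-iq\cdot x}$ to the later one. A time interval of length $s$ during which $m$ pairs are open carries the factor $e^{-s(\gamma m+iK_0)}$. By (2.3), the transform is evaluated there at $k-Q$, where $Q$ is the total momentum of the open pairs. The vacuum component of the Dyson series is the same sum, since $K_+^k$ opens a pair and $K_-^k$ closes any one of the open pairs. This proves the formula.

The identity in (3.3) is immediate. For the inequality, the only additional term is bounded by

$$2|\langle F^k,[\Lambda^{2p},K_-^k]F^k\rangle|\le C\|F^k\|_{p-1/2}\|M^{1/2}F^k\|_p .$$

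The last statement follows by induction on $2p$ and interpolation. $\blacksquare$

**Remarks 3.2.**

i) The same proof shows that the vacuum component of $e^{-tG^{k*}}e^{-tG^k}\hat\rho_0(k)$ is $\hat\rho'(k)$. Here $\rho'\ge0$ is the averaged state obtained by evolving with $H(s)$ on $[0,t]$ and with $-H(s)$ on $[t,2t]$.

ii) The unitaries $(\mathcal R_sF)_m(q_1,\dots)=e^{isN}F_m(r_{-s}q_1,\dots)e^{-isN}$ satisfy $\mathcal R_sG^k\mathcal R_{-s}=G^{r_sk}$. A rotation invariant vector has a diagonal vacuum component.

### 3.2 Decay of the semigroup

Let $u^k_n(t)=F_0^k(t)_{nn}$. Thus $u_n(t)=u_n^0(t)$ is the averaged probability of the $n$-th Landau level, and $|u_n^k|\le u_n$ by (2.4). The following is our main technical result.

**Proposition 3.3.** *Under **V** and **R**, uniformly in $k$, $T\ge1$ and $P\ge1$,*

$$\|F^k(t)\|\le C(1+t)^{-1/4},\qquad \int_0^T\|M^{1/2}F^k(t)\|\,dt\le CT^{1/4},\tag{3.4}$$

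$$\int_0^T\sum_{n\le P}u_n(t)\,dt\le CP\sqrt T .\tag{3.5}$$

For a diagonal matrix $u$, introduce the Dirichlet form

$$\mathcal E(u)=\|G_0^{-1}K_+u\|^2=\sum_{n,l}c_{nl}|u_n-u_l|^2,\qquad c_{nl}=\frac{w_{nl}}{\gamma^2+(n-l)^2}.$$

**Lemma 3.4.** *For every probability vector $u$ and all $h,P\ge1$,*

$$\sum_{n\le P}u_n\le CP\big(h^{-1}+\sqrt{h\,\mathcal E(u)}\big).$$

*If moreover $h\le\sqrt P$, then*

$$\sum_{n\le P}u_n^2\le C\big(h^{-1}+h\sqrt P\,\mathcal E(u)\big).$$

**Proof:** Divide $\mathbb N$ into consecutive intervals $I_0,I_1,\dots$ with $|I_i|=\lceil\epsilon\sqrt{1+\min I_i}\,\rceil$. For $\epsilon$ small, Lemma 2.1 ii) and the positivity of $w$ give $w_{nl}\ge c/|I_i|$ for all $n,l\in I_i\cup I_{i+1}$. Let $\mathcal E_i$ be the part of $\mathcal E=\mathcal E(u)$ coming from such pairs, so that $\sum_i\mathcal E_i\le2\mathcal E$. The means $\bar u_i$ of $u$ over $I_i$ satisfy

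$$|\bar u_{i+1}-\bar u_i|^2\le\frac1{|I_i||I_{i+1}|}\sum_{n\in I_i,\,l\in I_{i+1}}|u_n-u_l|^2\le C|I_i|\,\mathcal E_i .$$

Given $i$, let $i'\ge i$ be the first index with $|I_i|+\dots+|I_{i'}|\ge h$. One of $\bar u_i,\dots,\bar u_{i'}$ is at most $1/h$. By the Cauchy–Schwarz inequality,

$$\sup_i\bar u_i\le h^{-1}+C\sqrt{h\mathcal E},\tag{3.6}$$

which gives the first claim.

For the second, note that for any interval $I\subset I_i$,

$$\sum_{I}u_n^2=\frac1{|I|}\Big(\sum_Iu_n\Big)^2+\frac1{2|I|}\sum_{I\times I}|u_n-u_l|^2\le\frac1{|I|}\Big(\sum_Iu_n\Big)^2+C|I||I_i|\sum_{I\times I}c_{nl}|u_n-u_l|^2 .$$

Consider the $I_i$ that meet $[0,P]$. Their lengths are at most $C\sqrt P$. If $|I_i|\le h$, take $I=I_i$. Otherwise cut $I_i$ into intervals $I$ of lengths between $h$ and $4h$. The second terms add up to at most $Ch\sqrt P\,\mathcal E$. The first terms add up to at most $h^{-1}+\sup_i\bar u_i$, which is bounded by $C(h^{-1}+h^2\mathcal E)$ by (3.6). $\blacksquare$

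**Proof of Proposition 3.3:** *Step 1: dissipation controls the Dirichlet form.* Suppose first that $k=0$ and that $\hat\rho_0(0)$ is diagonal. Then $F_0(t)=u(t)$ is diagonal, by Remark 3.2 ii). Let $z(t)=\|F(t)\|^2$ and

$$\epsilon^2=z(t)-z(t+3)=2\gamma\int_t^{t+3}\|M^{1/2}F(s)\|^2ds .$$

Since $\dot u=-iK_-F_1$, we have $\|u(s)-u(t)\|\le C\epsilon$ on $[t,t+3]$. Choose $s_0\in[t,t+1]$ and $s_1\in[t+2,t+3]$ at which $\|M^{1/2}F\|\le C\epsilon$. Integrating $\dot F_1=-G_0F_1-iK_+u-iK_-F_2$ from $s_0$ to $s_1$, we find

$$\|(1-e^{-(s_1-s_0)G_0})\,G_0^{-1}K_+u(t)\|\le C\epsilon .$$

The exponential has norm at most $e^{-\gamma}$ on the sector $m=1$. Hence

$$\mathcal E(u(t))\le C\epsilon^2,\qquad z(t)\le z(s_0)+\epsilon^2\le2\|u(t)\|^2+C\epsilon^2 .\tag{3.7}$$

*Step 2: Nash's argument.* By (3.3) with $p=1/2$, we have $\sum_{n>P}u_n(t)^2\le CP^{-1}(1+\int_0^tz)$. Together with Lemma 3.4 and (3.7), this gives, for $1\le h\le\sqrt P$,

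$$z(t)\le C\Big(h\sqrt P\,\big(z(t)-z(t+3)\big)+\frac1h+\frac1P\Big(1+\int_0^tz\Big)\Big).$$

Take $P=\lambda T$ and $h=\sqrt T/\lambda$, where $\lambda\ge1$ and $T\ge\lambda^2$. Average over $t\in[T,2T]$. Since $z$ is non-increasing, $\int_T^{2T}(z(t)-z(t+3))\,dt\le3z(T)$, and so

$$z(2T)\le C\Big(\frac{z(T)}{\sqrt\lambda}+\frac\lambda{\sqrt T}+\frac1{\lambda T}\Big(1+\int_0^{2T}z\Big)\Big).$$

For $t\le2\lambda^2$ we use $z\le1$ instead. It follows that $Z=\sup_{t\le t_1}\sqrt t\,z(t)$ satisfies $Z\le C(\lambda^{-1/2}Z+\lambda)$, with $C$ independent of $t_1$ and $\lambda$. Choosing $\lambda$ large, we obtain $z(t)\le Ct^{-1/2}$.

By (3.7), $\int_T^{2T}\mathcal E(u(t))\,dt\le CT^{-1/2}$. The first bound of Lemma 3.4 with $h=\sqrt T$ then gives $\int_T^{2T}\sum_{n\le P}u_n\,dt\le CP\sqrt T$. A dyadic sum yields (3.5).

*Step 3: general data.* By Remark 3.2 i) and (2.4),

$$\|F^k(t)\|^2=\mathrm{Tr}\,\hat\rho_0(k)^*\hat\rho'(k)\le\mathrm{Tr}\,\hat\rho_0(0)\hat\rho'(0)=\|F(t)\|^2 .$$

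Both $\hat\rho'(0)$ and $F_0(t)$ are images of $\sigma=\hat\rho_0(0)$ under positivity preserving linear maps. Hence $\|F(t)\|^2$ and $u_n(t)$ are monotone in $\sigma\ge0$. Now $|\sigma_{nl}|^2\le\sigma_{nn}\sigma_{ll}$ implies

$$\sigma\le\Big(\sum_l\sqrt{\sigma_{ll}}\Big)\,\mathrm{diag}(\sqrt{\sigma_{nn}}).$$

The right hand side is a multiple of a rapidly decreasing diagonal density matrix, to which Steps 1 and 2 apply. This proves (3.5) and the first bound in (3.4).

Finally, (3.3) gives $\int_T^{2T}\|M^{1/2}F^k\|\,dt\le C\sqrt T\,\|F^k(T)\|\le CT^{1/4}$. Another dyadic sum ends the proof. $\blacksquare$

Summing (3.5) over dyadic ranges of $n$, we also get, for $\delta\sqrt T\ge1$,

$$\int_0^T\sum_{n\le\delta\sqrt T}\frac{u_n(t)}{\sqrt{1+n}}\,dt\le C\sqrt\delta\;T^{3/4}.\tag{3.8}$$

## 4 Subdiffusion Properties

Define

$$a=\gamma R(0),\qquad b=\frac{\coth(\pi\gamma)}{2\sqrt2}\int|q|\,\nu(dq),\qquad \mathbb D_n=\frac\gamma2\sum_l\frac{w'_{nl}}{\gamma^2+(n-l)^2}.$$

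By Lemma 2.1 ii) and the identity $\sum_{j\in\mathbb Z}\gamma/(\gamma^2+j^2)=\pi\coth(\pi\gamma)$,

$$\lim_{n\to\infty}\sqrt n\;\mathbb D_n=b .\tag{4.1}$$

Let $\beta$ be a standard real Brownian motion, and $\mathsf Z$ an independent standard normal vector in $\mathbb R^2$. Set

$$\mathsf E_\tau=\sqrt{2a}\,|\beta_\tau|,\qquad \mathsf A=\int_0^1\mathsf E_\tau^{-1/2}d\tau,\qquad \mathsf X=\sqrt{2b\mathsf A}\;\mathsf Z .$$

**Theorem 4.1.** *Assume **V**, and let $\rho_0$ be any deterministic density matrix. For all $\xi\in\mathbb R^2$ and all even Schwartz functions $f$,*

$$\lim_{t\to\infty}\big\langle f(N/\sqrt t)\,e^{i\xi\cdot Y/t^{3/8}}\big\rangle(t)=\mathbb E\big[f(\mathsf E_1)\,e^{-b|\xi|^2\mathsf A}\big].\tag{4.2}$$

*Moreover, in the averaged state at time $t$, we have the convergences in law*

$$H_0/t^{1/2}\longrightarrow\mathsf E_1,\qquad x/t^{3/8}\longrightarrow\mathsf X .$$

We first construct the test functions. Fix $\xi$ and $\delta\in(0,1)$. Let $U_\delta$ be a smooth even function with $0\le U_\delta(y)\le b|\xi|^2|y|^{-1/2}$, the upper bound being attained for $|y|\ge\delta$. Put $\varepsilon_n=n|d_n|+(1+n)^{-1/2}$, which tends to zero by Lemma 2.1 iii).

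**Lemma 4.2.** *Let $\varphi$ range over a bounded set $\mathcal B$ of real even Schwartz functions. For $L$ large, let $k=\xi L^{-3/2}$ and $\psi=\varphi(N/L^2)$. There are vectors $\chi,r\in\mathcal K$ and a real diagonal matrix $g$, all linear in $\varphi$, such that*

$$G^{k*}(\psi+\chi)=L^{-4}g+r,\qquad \|\chi\|\le CL^{-1},\qquad \|r\|\le CL^{-13/10}.$$

*The vacuum component of $r$ vanishes, and*

$$\big|g_n+(a\varphi''-U_\delta\varphi)(n/L^2)\big|\le C\varepsilon_n+o(1)+C_1\|\varphi\|_\infty\frac{L}{\sqrt{1+n}}\,1_{n\le\delta L^2}.$$

*Here $o(1)$ tends to zero as $L\to\infty$, uniformly in $n$ and $\varphi$, and $C_1$ depends neither on $\delta$ nor on $\mathcal B$.*

**Proof:** *The correctors.* Define

$$\chi_1=i(G_0^*)^{-1}K_+^k\psi,\qquad \chi_2=i(G_0^*)^{-1}K_+^k\chi_1,\qquad B^k=K_-^k(G_0^*)^{-1}K_+^k\psi .$$

Write the matrix $B^k$ as $L^{-4}g+B'$, with $g$ diagonal and $B'$ off-diagonal. On off-diagonal matrices, $G_0^*=-iK_0$ has an inverse of norm one, so we may set $\chi_0=-(G_0^*)^{-1}B'$. The stated identity then holds with

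$$\chi=\chi_0+\chi_1+\chi_2,\qquad r=-iK^k\chi_2-iK_+^k\chi_0 .$$

The vector $r$ lies in the sectors $m=1$ and $m=3$.

Writing $\psi_n=\varphi(n/L^2)$, we have

$$(K_+^k\psi)(q)_{nl}=D_{nl}(q)\big(e^{ik\wedge q/2}\psi_l-e^{-ik\wedge q/2}\psi_n\big).\tag{4.3}$$

The bracket is bounded by $C(L^{-2}|n-l|+|k||q|)(1+\min(n,l)/L^2)^{-1}$. By Lemma 2.1 ii), for $\alpha\in\{0,1/5\}$,

$$\|\chi_1\|^2_{-\alpha}\le C\sum_n\frac{L^{-4}+L^{-3}(1+n)^{-1/2}}{(1+n)^{2\alpha}(1+n/L^2)^2}\le CL^{-2-4\alpha}.$$

Thus $\|\chi_1\|\le CL^{-1}$, and (3.2) gives $\|\chi_2\|\le CL^{-7/5}$.

The matrix $B^0$ is diagonal by rotation invariance, and

$$B^k-B^0=-i(K_-^k-K_-)\chi_1+K_-(G_0^*)^{-1}(K_+^k-K_+)\psi .$$

Since $|G_0^*|^{-1}\le CS^2$ on the sector $m=1$, we may apply (3.2) twice to the last term. This gives

$$\|B'\|\le C|k|\big(\|\chi_1\|+\|\psi\|_{-2/5}\big)\le CL^{-3/2+1/5}.$$

The bounds on $\chi$ and $r$ follow.

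*The diagonal part.* By (4.3) and the symmetry $q\to-q$, we have $g_n=e_n-f_n$, where

$$f_n=2\gamma L^4\sum_lc_{nl}(\psi_l-\psi_n),\qquad e_n=2\gamma L^4\sum_l\frac{\psi_l}{\gamma^2+(n-l)^2}\int|D_{nl}(q)|^2\big(1-\cos(k\wedge q)\big)\nu(dq).$$

Expand $\psi_l$ around $y=n/L^2$ in $f_n$.

- The first order term is $2\gamma L^2\varphi'(y)d_n$. It is $O(\varepsilon_n)$, because $|\varphi'(y)|\le Cy$.
- The second order term is $\gamma\varphi''(y)\big(R(0)-\gamma^2\sum_lc_{nl}\big)=a\varphi''(y)+O(\varepsilon_n)$.
- The remainder is at most $CL^{-2}\sum_lw_{nl}|n-l|(1+\min(n,l)/L^2)^{-1}$. Treating $l\ge n/2$ and $l<n/2$ separately, Lemma 2.1 i) bounds it by $C/L$.

In $e_n$, the angular mean of $1-\cos(k\wedge q)$ is at most $|k|^2|q|^2/4$, and differs from this value by $O(|k|^4|q|^4)$. Hence $|e_n|\le C\|\varphi\|_\infty L(1+n)^{-1/2}$ for all $n$, with $C$ independent of $\delta$ and $\mathcal B$. For $L$ large, $U_\delta(y)\varphi(y)$ obeys the same bound. This settles the range $n\le\delta L^2$. For $n>\delta L^2$,

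$$\big|e_n-L|\xi|^2\,\mathbb D_n\psi_n\big|\le CL^{-2}+C\delta^{-1/2}\sum_{j\in\mathbb Z}\frac{\min(1,|j|L^{-2})}{1+j^2}=o(1).$$

In this range $L|\xi|^2\mathbb D_n=U_\delta(y)+o(1)$, by (4.1). $\blacksquare$

**Proof of Theorem 4.1:** By approximation in trace norm we may assume **R**, and we may take $f$ real. Let $\varphi_\tau$ solve

$$\partial_\tau\varphi=a\varphi''-U_\delta\varphi\ \text{ on }\mathbb R,\qquad \varphi_0=f .$$

For $\tau\in[0,1]$, the functions $\varphi_\tau$ and $\partial_\tau\varphi_\tau$ stay in a bounded set of even Schwartz functions, and $\|\varphi_\tau\|_\infty\le\|f\|_\infty$.

Let $T=L^4$, and apply Lemma 4.2 at time $t$ to $\varphi_{1-t/T}$. With $\psi,\chi,g,r$ now depending on $t$,

$$\frac d{dt}\langle\psi+\chi,F^k\rangle=\langle\dot\psi-T^{-1}g,F^k\rangle+\langle\dot\chi,F^k\rangle-\langle r,F^k\rangle .$$

Integrate over $[0,T]$. The terms containing $\chi$ or $\dot\chi$ contribute $O(1/L)$. By (3.4), the term containing $r$ contributes $O(L^{-13/10}\cdot L)$. By Lemma 4.2, the remaining term contributes at most

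$$o(1)+\frac CT\int_0^T\sum_n\varepsilon_nu_n(t)\,dt+\frac{C_1\|f\|_\infty}{T^{3/4}}\int_0^T\sum_{n\le\delta\sqrt T}\frac{u_n(t)}{\sqrt{1+n}}\,dt .$$

The middle term tends to zero by (3.5), since $\varepsilon_n\to0$. The last one is controlled by (3.8). At $t=0$, $\langle\psi,F^k\rangle$ tends to $\varphi_1(0)$. Therefore

$$\limsup_{T\to\infty}\Big|\sum_nf(n/\sqrt T)\,u_n^k(T)-\varphi_1(0)\Big|\le C\sqrt\delta\,\|f\|_\infty ,$$

with $C$ independent of $\delta$. The sum is the expectation on the left of (4.2). By the classical Feynman–Kac formula,

$$\varphi_1(0)=\mathbb E\Big[f(\mathsf E_1)\exp\Big(-\int_0^1U_\delta(\mathsf E_\tau)\,d\tau\Big)\Big].$$

Letting $\delta\to0$ proves (4.2). The case $\xi=0$ gives the limit law of the energy.

For the position, take $0\le f\le1$ and write $f_t=f(N/\sqrt t)$ and $k=\xi t^{-3/8}$. In operator norm, $\|(D(k)-1)f_t\|\le\|k\cdot\eta\,f_t\|\le C_ft^{-1/8}$. By (2.1) and the Cauchy–Schwarz inequality,

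$$\big|\langle e^{ik\cdot x}\rangle(t)-\langle f_te^{ik\cdot Y}\rangle(t)\big|\le C_ft^{-1/8}+\big(1-\langle f_t\rangle(t)\big)^{1/2}.$$

Let $t\to\infty$, and then let $f$ increase to $1$. We obtain $\langle e^{ik\cdot x}\rangle(t)\to\mathbb E\,e^{-b|\xi|^2\mathsf A}=\mathbb E\,e^{i\xi\cdot\mathsf X}$, and Lévy's theorem concludes. $\blacksquare$

**Remarks 4.3.**

i) Since $\mathsf A$ is not constant, $\mathsf X$ is not Gaussian.

ii) White noise corresponds to $\nu=\gamma\nu_0/2$ with $\gamma\to\infty$. In this limit $\mathbb D_n\to\frac14\int|q|^2\nu_0(dq)$ for each $n$, consistently with the diffusion found in [FLM1]. By (4.1), the limit is not uniform in $n$.

iii) The proof uses the Ornstein–Uhlenbeck form of the time correlations. For potentials that are smooth in time, the heuristics of the introduction, with the heating rate $t^{2/5}$ of [Ro], suggest a mean square displacement of order $t^{4/5}$. We do not prove this.

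## 5 Mean Square Displacement

Convergence in law gives only a lower bound on the second moment. We now determine its exact asymptotics.

**Theorem 5.1.** *Under Assumptions **V** and **R**,*

$$\lim_{t\to\infty}\frac{\langle|x|^2\rangle(t)}{t^{3/4}}=4b\,\mathbb E\mathsf A=\frac{4\,\Gamma(1/4)}{3\sqrt\pi}\;\frac{\coth(\pi\gamma)\int|q|\,\nu(dq)}{(\gamma R(0))^{1/4}} .$$

The second equality follows from $\mathbb E|\beta_1|^{-1/2}=2^{-1/4}\Gamma(1/4)/\sqrt\pi$. For the first, we need a lemma on time integrals. Splitting a vector $X$ at $\Lambda=T^{8/7}$ gives, for $p\ge1$,

$$\|X\|_{7/20}\le T^{2/5}\big(\|X\|+T^{-8p/7}\|X\|_p\big).\tag{5.1}$$

**Lemma 5.2.** *Let $\Theta\in\mathcal K_{-7/20}$ have a diagonal vacuum component with entries $(c+o(1))(1+n)^{-1/2}+\theta_n$, where $c\in\mathbb R$ and $\theta\in\ell^2$. Then*

$$\lim_{T\to\infty}T^{-3/4}\int_0^T\langle\Theta,F(t)\rangle\,dt=c\,\mathbb E\mathsf A .$$

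**Proof:** Apply (5.1) to $F-F_0$, with $p$ large. By Proposition 3.1 and (3.4), the sectors $m\ge1$ contribute $O(T^{2/5+1/4})=o(T^{3/4})$.

By (3.5) and (3.4), the contribution of $\theta$ is at most $CP\sqrt T+C\|\theta1_{n>P}\|_{\ell^2}T^{3/4}$ for every $P$. It is therefore $o(T^{3/4})$.

In the remaining term, the range $n\le\delta\sqrt T$ contributes $O(\sqrt\delta\,T^{3/4})$, by (3.8). For $n>\delta\sqrt T$, apply Theorem 4.1 at the times $\tau T$ and use dominated convergence in $\tau$. After division by $T^{3/4}$, this range gives the limit $c\int_0^1\mathbb E[\mathsf E_\tau^{-1/2}1_{\mathsf E_\tau>\delta}]\,d\tau$. Now let $\delta\to0$. $\blacksquare$

**Proof of Theorem 5.1:** Let $\mathbb I$ be the identity matrix, which belongs to $\mathcal K_{-11/20}$. The pairings and integrations by parts below are justified by the regularity in Proposition 3.1.

*Step 1: the cyclotron radius is negligible.* Let $v\in\mathcal K_{-11/20}$ be the vector of the sector $m=1$ given by $v(q)=D(q)$. From (2.1) we get $K_\pm v=0$, which expresses that the potential commutes with itself. Since $K_+N=-K_0v$, it follows that $G^*(N+v)=\gamma v$.

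By Lemma 2.2, $\zeta=(G_0^*)^{-1}v$ belongs to $\mathcal K_{-7/20}$, and

$$G^*(N+v-\gamma\zeta)=i\gamma K\zeta .$$

The right hand side is rotation invariant, and its vacuum component has diagonal entries $-2\gamma d_n=o(1/n)$. Lemma 5.2 applies to it with $c=0$. Moreover $|\langle v-\gamma\zeta,F(T)\rangle|\le C\|F(T)\|_{11/20}\le CT^{11/20}$. Hence

$$\langle|\eta|^2\rangle(T)=2\langle N,F(T)\rangle+1=o(T^{3/4}).$$

Since $x=Y+\eta$, it suffices to prove the theorem with $Y$ in place of $x$.

*Step 2: differentiation in $k$.* We have $\langle e^{ik\cdot Y}\rangle(t)=\langle\mathbb I,F^k(t)\rangle$, and $G^{k*}\mathbb I$ is the vector $2\sin(k\wedge q/2)D(q)$ of the sector $m=1$. For $e$ in the canonical basis of $\mathbb R^2$, let $\partial_e$ denote the derivative at $k=0$ in the direction $e$. Put

$$F'_e=\partial_eF^k,\qquad J_e=-i\,\partial_eK^k,\qquad j_e=J_e\mathbb I=(e\wedge q)D(q).$$

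Since $G^{k*}\mathbb I$ is odd in $k$, two differentiations give

$$\frac d{dt}\langle|Y|^2\rangle(t)=2\sum_e\langle j_e,F'_e\rangle,\qquad \frac d{dt}F'_e=-GF'_e+J_eF .\tag{5.2}$$

By (3.1), $|\langle F'_e,J_eF\rangle|\le C\|M^{1/2}F'_e\|\|F\|+C\|F'_e\|\|M^{1/2}F\|$. Absorbing the first term in the dissipation, we get

$$\frac d{dt}\|F'_e\|^2\le C\|F\|^2+C\|F'_e\|\,\|M^{1/2}F\| .$$

By (3.4), $\sup_{t\le T}\|F'_e(t)\|\le CT^{1/4}$. In the same way,

$$\frac d{dt}\|F'_e\|_p^2\le C\big(\|F'_e\|^2_{p-1/2}+\|F\|_p^2+\|F'_e\|_p\|M^{1/2}F\|_p\big).$$

By (3.3), $\int_0^T\|M^{1/2}F\|_p^2\,dt\le CT^{2p}$. Induction on $2p$ then gives $\sup_{t\le T}\|F'_e(t)\|_p\le C_pT^{p+1/2}$. Thus, by (5.1),

$$\|F'_e(T)\|_{7/20}\le CT^{13/20}.\tag{5.3}$$

*Step 3: solution of $G^*\chi_e=j_e$.* Call $X$ *odd* if $\mathcal R_\pi X=-X$. The vector $j_e$ is odd, and $G_0$ and $K_\pm$ preserve oddness. The vacuum component of an odd vector is off-diagonal, so $|G_0^*|^{-1}\le CS^2$ on odd vectors.

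For odd $X$ in the domain of $G$,

$$\gamma\|M^{1/2}X\|^2\le\|GX\|\|X\|,\qquad \|X_0\|\le\|K_0X_0\|\le\|GX\|+C\|X_1\| .$$

Hence $\|X\|\le C\|GX\|$. The same holds for $G^*$, which is therefore invertible on the odd subspace of $\mathcal K$.

As $j_e\notin\mathcal K$, we first define

$$\chi^{(1)}=(G_0^*)^{-1}j_e,\qquad \chi^{(r+1)}=i(G_0^*)^{-1}K\chi^{(r)} .$$

By (3.2) and induction, $S^{-1}\chi^{(r)}\in\mathcal K_{-11/20+r/5}$. In particular $K\chi^{(3)}\in\mathcal K$. The vector

$$\chi_e=\chi^{(1)}+\chi^{(2)}+\chi^{(3)}+i(G^*)^{-1}K\chi^{(3)}\in\mathcal K_{-7/20}$$

solves $G^*\chi_e=j_e$. Its last term lies in the domain of $M$.

*Step 4: conclusion.* Let $\Theta=\sum_eJ_e^*\chi_e\in\mathcal K_{-7/20}$. By (5.2) and (5.3),

$$\langle|Y|^2\rangle(T)=2\int_0^T\langle\Theta,F(t)\rangle\,dt-2\sum_e\langle\chi_e,F'_e(T)\rangle+O(1)=2\int_0^T\langle\Theta,F(t)\rangle\,dt+O(T^{13/20}).$$

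Both $J_e$ and $\chi_e$ transform as vectors under rotations. Thus $\Theta$ is invariant, and its vacuum component is diagonal.

This component depends only on the part of $\chi_e$ in the sector $m=1$. That part is $\chi^{(1)}$ plus an element of $\mathcal K$, because $\chi^{(2)}$ lies in the sectors $m=0$ and $m=2$. The element of $\mathcal K$ contributes a sequence in $\ell^2$. On matrices, $(J_eA)(q)=\frac12(e\wedge q)(D(q)A+AD(q))$, so the contribution of $\chi^{(1)}$ to the $n$-th diagonal entry is

$$\sum_e\big\langle j_e,\;G_0^{-1}J_e\,|n\rangle\langle n|\,\big\rangle=\sum_l\frac{\gamma\,w'_{nl}}{\gamma^2+(n-l)^2}=2\,\mathbb D_n .$$

By (4.1), Lemma 5.2 applies with $c=2b$, which proves the theorem. $\blacksquare$

## 6 Example: a Single Landau Level

In a strong field, it is customary to neglect transitions between Landau levels. Let $P_n$ be the projector on the $n$-th level, and replace $H(t)$ by $P_nV(t,\cdot)P_n$.

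**Proposition 6.1.** *Assume **V** and **R**, with $\rho_0=P_n\rho_0P_n$. For the projected dynamics, there is a constant $\mathcal D\in(0,\infty)$, independent of $\rho_0$, such that*

$$\langle|x|^2\rangle(t)=4\mathcal D\,t+O(1).$$

**Proof:** Proposition 3.1 and (5.2) hold with the same proofs, after replacing $\mathfrak h$ by $\mathbb C$, $D(q)$ by $\ell_n(q)$ and $K_0$ by $0$. Now $\mathcal C(q,k)=2i\,\ell_n(q)\sin(k\wedge q/2)$. At $k=0$ the vacuum therefore decouples: $G=0\oplus G'$, with $\mathrm{Re}\,G'\ge\gamma$.

It follows that $F(t)=1$ and $F'_e(t)=F'_e(0)+(1-e^{-tG'})G'^{-1}j_e$, where $F_e'(0)$ lies in the vacuum sector. Taking real parts in (5.2),

$$\frac d{dt}\langle|Y|^2\rangle(t)=2\gamma\sum_e\|M^{1/2}G'^{-1}j_e\|^2+O(e^{-\gamma t}).$$

The constant is positive, since $j_e=(e\wedge q)\ell_n(q)$ is not zero in $L^2(\nu)$. Finally $P_n|x|^2P_n=(|Y|^2+2n+1)P_n$. $\blacksquare$

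Thus the transitions between Landau levels, however weak, change the exponent from $1$ to $3/4$.

## References

[ADLP] B. Aguer, S. De Bièvre, P. Lafitte, P. E. Parris, Classical motion in force fields with short range correlations, *J. Stat. Phys.* **138** (2010), 780–814.

[EKS] M. B. Erdoğan, R. Killip, W. Schlag, Energy growth in Schrödinger's equation with Markovian forcing, *Commun. Math. Phys.* **240** (2003), 1–29.

[FLM1] W. Fischer, H. Leschke, P. Müller, Dynamics by white-noise Hamiltonians, *Phys. Rev. Lett.* **73** (1994), 1578; arXiv:cond-mat/9404044.

[FLM2] W. Fischer, H. Leschke, P. Müller, On the averaged quantum dynamics by white-noise Hamiltonians with and without dissipation, *Ann. Phys. (Leipzig)* **7** (1998), 59–100; arXiv:quant-ph/9807065.

[GFZ] L. Golubović, S. Feng, F.-A. Zeng, Classical and quantum superdiffusion in a time-dependent random potential, *Phys. Rev. Lett.* **67** (1991), 2115.

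[HJ] T. Hauff, F. Jenko, Turbulent E×B advection of charged test particles with large gyroradii, *Phys. Plasmas* **13** (2006), 102309.

[HKOS] P. D. Hislop, K. Kirkpatrick, S. Olla, J. Schenker, Transport of a quantum particle in a time-dependent white-noise potential, *J. Math. Phys.* **60** (2019), 083303; arXiv:1807.08317.

[JK] A. M. Jayannavar, N. Kumar, Nondiffusive quantum transport in a dynamically disordered medium, *Phys. Rev. Lett.* **48** (1982), 553.

[KS] Y. Kang, J. Schenker, Diffusion of wave packets in a Markov random potential, *J. Stat. Phys.* **134** (2009), 1005–1022.

[N] J. Nash, Continuity of solutions of parabolic and elliptic equations, *Amer. J. Math.* **80** (1958), 931–954.

[P] C.-A. Pillet, Some results on the quantum dynamics of a particle in a Markovian potential, *Commun. Math. Phys.* **102** (1985), 237–254.

[PSV] G. C. Papanicolaou, D. Stroock, S. R. S. Varadhan, Martingale approach to some limit theorems, in *Duke Turbulence Conference*, Duke Univ. Math. Ser. III (1977).

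[Ro] M. N. Rosenbluth, Comment on "Classical and quantum superdiffusion in a time-dependent random potential", *Phys. Rev. Lett.* **69** (1992), 1831.

[VS] M. Vlad, F. Spineanu, Larmor radius effects on impurity transport in turbulent plasmas, arXiv:physics/0408029.
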